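\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Determinantal processes and completeness: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi$ be a determinantal point process whose kernel $K$ projects onto a subspace $\cH$ of $L^2(\mu)$. Ghosh proved that the functions $K(\cdot,x)$, $x\in\Pi$, almost surely span $\cH$ if $\Pi$ is rigid. Bufetov, Qiu and Shamov removed the rigidity hypothesis by developing a theory of conditional kernels. We give a short proof of the general statement, directly from the definition of the process. It uses inclusion--exclusion, Hadamard's inequality for Gram determinants and Fatou's lemma. In particular, the completeness of random exponentials for the sine kernel process and the Ginibre ensemble is obtained without Palm measures, negative association or martingales.
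\end{abstract}

\section{Introduction}

A family of vectors in a Hilbert space is called \emph{complete} if its linear span is dense. An old problem in harmonic analysis is to decide for which sets $\Lambda\subset\R$ the exponentials $e^{i\lambda t}$, $\lambda\in\Lambda$, are complete in $L^2[-\pi,\pi]$. Density criteria do not settle the matter when $\Lambda$ has the critical density $1$. Ghosh \cite{Gh} treated a natural random set of this density, as well as a planar analogue.

\begin{theorem}\label{sine}
Let $\Lambda$ be the sine kernel process on $\R$. With probability one, the functions $t\mapsto e^{i\lambda t}$, $\lambda\in\Lambda$, are complete in $L^2[-\pi,\pi]$.
\end{theorem}

\begin{theorem}\label{ginibre}
Let $\Lambda$ be the Ginibre ensemble on $\CC$. With probability one, the functions $z\mapsto e^{\overline{\lambda}z}$, $\lambda\in\Lambda$, are complete in the Fock--Bargmann space.
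\end{theorem}

Both theorems answer cases of a question of Lyons and Peres \cite[Conjecture 4.6]{Ly14}. Let $\Pi$ be a determinantal point process whose kernel $K$ is the reproducing kernel of a closed subspace $\cH\subset L^2(\mu)$. (Section \ref{defs} contains the definitions.)

\begin{question}\label{LP}
Must the functions $K(\cdot,x)$, $x\in\Pi$, have dense span in $\cH$ with probability one?
\end{question}

Lyons \cite[Theorem 7.11]{Ly03} showed that they must when the underlying space is countable. For general spaces, the main theorem of \cite{Gh} (Theorem 1.3 there) gives the same answer if $\Pi$ is \emph{rigid}, meaning that the number of points in each ball is a.s.\ a function of the configuration outside it. Bufetov, Qiu and Shamov \cite{BQS} then answered Question \ref{LP} in full. The purpose of this paper is to give a simple proof of their theorem, and hence of Ghosh's.

\begin{theorem}\label{main}
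Let $E$ be a second countable locally compact space with a proper metric and a regular Borel measure $\mu$. Let $\Pi$ be a determinantal point process on $E$ with background measure $\mu$, whose kernel $K$ is that of the orthogonal projection onto a closed subspace $\cH\subset L^2(\mu)$. Then, whether or not $\Pi$ is rigid, the family $\{K(\cdot,x):x\in\Pi\}$ is a.s.\ complete in $\cH$.
\end{theorem}

The kernel need not be continuous, and $\mu$ may have atoms.

Both earlier proofs in the continuum work by conditioning. Besides rigidity, the proof in \cite{Gh} uses the determinantal form of Palm measures, a comparison of Palm and conditional laws, martingale convergence, and negative association, which is transferred from Lyons' theorem for discrete processes. The proof in \cite{BQS} constructs kernels for the conditioned process and establishes a local property for them. It deduces that they form an operator-valued martingale, and takes trace class limits in order to condition on unbounded sets. For the sine kernel process one also knows how many points can be removed without losing completeness \cite{Bu}; see \cite{BSZ} for the $\mathrm{Sine}_\beta$ processes. These finer results concern the Paley--Wiener space and do not give Theorem \ref{main}.

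We do not condition the process at all. We deduce Theorem \ref{main} in a few lines from the following estimate, which involves only the points in one bounded set.

\begin{theorem}\label{local}
In the setting of Theorem \ref{main}, let $B\subset E$ be a bounded Borel set and let $f\in\cH$. There is a random variable $Z\ge0$ with $\E[Z]\le\|f\|^2$ such that, a.s.,
\begin{equation}\label{est}
|\ip{h}{f}|^2\le Z\int_{E\setminus B}|h|^2\,d\mu
\quad\text{for all $h\in\cH$ vanishing on $\Pi\cap B$.}
\end{equation}
\end{theorem}

What matters is that $Z$ does not depend on $h$, and that the bound on its mean does not depend on $B$. The variable $Z$ is an explicit ratio of two squared volumes, and \eqref{est} comes from the fact that the volume of a parallelepiped is at most the length of an edge times the volume of the face spanned by the other edges.

Several of the ingredients are known. Propositions \ref{density} and \ref{volume} below are versions of the classical formulas for local densities, Palm kernels and gap probabilities \cite{Ma,So,ST}; we include their proofs. Ratios of Gram determinants already play a central role in \cite{Gh}. For $f=K(\cdot,x)$ with $x\in B$, our $Z$ is the local Papangelou intensity, which Georgii and Yoo \cite{GY} studied for kernels of norm less than $1$. The bound on $\E[Z]$ was suggested by the formula for the expected projection onto the span of a finite determinantal sample, used in randomized linear algebra (see \cite{DKM}). It is also a close relative of the fact that conditional kernels average to the original kernel \cite{BLPS,Ly03,BQS}. Our contribution is the inequality in Proposition \ref{key}, together with the observation that it yields completeness by Fatou's lemma. None of the results cited above is used in the proof.

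\section{Definitions}\label{defs}

Here we fix our conventions, and explain why Theorem \ref{main} contains Theorems \ref{sine} and \ref{ginibre}.

Inner products are those of $L^2(\mu)$ and are linear in the first variable. As usual $\mu$ is finite on compact sets, so $L^2(\mu)$ is separable. As in \cite{Gh,BQS}, the projection onto $\cH$ is locally of trace class, and $K$ is its reproducing kernel. That is, $K$ is measurable, the functions $K_x:=K(\cdot,x)$ belong to $\cH$, and
\[
K(x,y)=\ip{K_y}{K_x},\qquad \tau_B:=\int_B K(x,x)\,d\mu(x)<\infty
\]
for every bounded Borel set $B$. Each $h\in\cH$ is identified with its version $h(x)=\ip{h}{K_x}$. Thus $h$ vanishes at $x$ exactly when $h\perp K_x$. Every locally trace class projection has such a kernel, namely $\sum_k\phi_k(x)\overline{\phi_k(y)}$, where $(\phi_k)$ is an orthonormal basis of $\cH$, redefined to be $0$ on the null set where $\sum_k|\phi_k|^2=\infty$.

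For a tuple of vectors $\bu=(u_1,\dots,u_n)$, let
\[
G(\bu)=\det\big(\ip{u_i}{u_j}\big)_{i,j=1}^n\ge0,\qquad G(\emptyset)=1,
\]
be its Gram determinant. It is unchanged if the entries are permuted, or if a multiple of one entry is added to another. Multiplying an entry by $a$ multiplies it by $|a|^2$. If $Q$ is the projection onto the orthogonal complement of $u_1,\dots,u_n$, then
\begin{equation}\label{gram}
G(\bu,w_1,\dots,w_m)=G(\bu)\,G(Qw_1,\dots,Qw_m)\le G(\bu)\prod_{i=1}^m\|w_i\|^2 .
\end{equation}
Indeed, replacing each $w_i$ by $Qw_i$ makes the Gram matrix block diagonal without changing its determinant. The inequality, which is Hadamard's, follows by iterating the case $m=1$.

For $\bx=(x_1,\dots,x_n)\in E^n$ we write $K_\bx=(K_{x_1},\dots,K_{x_n})$ and $d\bx=d\mu(x_1)\cdots d\mu(x_n)$. Note that $G(K_\bx)=\det(K(x_i,x_j))_{i,j=1}^n$. A random locally finite set $\Pi\subset E$ is \emph{determinantal} with kernel $K$ and background measure $\mu$ if
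\begin{equation}\label{dpp}
\E\Big[\sum_{\substack{x_1,\dots,x_n\in\Pi\\ \text{distinct}}}\Phi(x_1,\dots,x_n)\Big]
=\int_{E^n}\Phi(\bx)\,G(K_\bx)\,d\bx
\end{equation}
for all $n\ge1$ and all measurable $\Phi\ge0$. This is the only property of $\Pi$ that we use.

For the \emph{sine kernel process}, $\mu$ is Lebesgue measure on $\R$ and $K(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}$. The map sending $g$ to the function $x\mapsto\frac1{2\pi}\int_{-\pi}^{\pi}g(t)e^{-ixt}\,dt$ is a multiple of a unitary operator from $L^2[-\pi,\pi]$ onto $\cH$, and it takes $e^{i\lambda t}$ to $K_\lambda$. So Theorem \ref{main} gives Theorem \ref{sine}.

For the \emph{Ginibre ensemble}, $\mu$ has density $\pi^{-1}e^{-|z|^2}$ on $\CC$, the space $\cH$ is the Fock--Bargmann space of entire functions in $L^2(\mu)$, and $K_\lambda(z)=e^{\overline\lambda z}$. In this case Theorem \ref{main} is Theorem \ref{ginibre}.

\section{Completeness of the random kernels}

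We first deduce the main theorem from Theorem \ref{local}, which is proved in Section \ref{sec:local}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cH_0$ be the closed span of $\{K_x:x\in\Pi\}$, and fix $f\in\cH$. Apply Theorem \ref{local} to concentric balls $B_r$ of radii $r=1,2,\dots$, and call the resulting random variables $Z_r$. By Fatou's lemma,
\[
\E\big[\liminf_{r\to\infty}Z_r\big]\le\|f\|^2 .
\]
So, for almost every realization, \eqref{est} holds for all $r$ and $(Z_r)$ has a bounded subsequence.

Fix such a realization, and let $h\in\cH$ be orthogonal to $\cH_0$. Then $h$ vanishes on $\Pi$, so
\[
|\ip{h}{f}|^2\le Z_r\int_{E\setminus B_r}|h|^2\,d\mu\qquad\text{for all }r.
\]
The integral tends to $0$ because $h\in L^2(\mu)$. Passing to the bounded subsequence gives $\ip{h}{f}=0$. Since $h$ was arbitrary, $f\in\cH_0$.

Thus each $f\in\cH$ lies in $\cH_0$ a.s. Letting $f$ run through a countable dense subset of $\cH$, we get $\cH_0=\cH$ a.s.
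\end{proof}

\section{A local estimate for determinantal point processes}\label{sec:local}

In this section we prove Theorem \ref{local}. Fix a bounded Borel set $B$ and put $\tau=\tau_B$. For a tuple $\bu$ of vectors in $\cH$, define
\begin{equation}\label{defJ}
J(\bu)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{B^m}G(\bu,K_\by)\,d\by ,
\end{equation}
where the term $m=0$ is $G(\bu)$. By \eqref{gram}, the $m$th term has modulus at most $G(\bu)\tau^m/m!$, so the series converges absolutely. Like $G$, the function $J$ is symmetric and vanishes on tuples with a repeated entry.

We need three facts about $J$. The first is inclusion--exclusion; it identifies $J(K_\bx)$ as the density of $\Pi\cap B$.

\begin{proposition}\label{density}
For every bounded measurable function $F$ of finite subsets of $B$, and every $f\in\cH$,
\begin{align}
\E[F(\Pi\cap B)]&=\sum_{n\ge0}\frac1{n!}\int_{B^n}F(\{x_1,\dots,x_n\})\,J(K_\bx)\,d\bx,\label{law}\\
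\|f\|^2&=\sum_{n\ge0}\frac1{n!}\int_{B^n}J(K_\bx,f)\,d\bx.\label{mass}
\end{align}
\end{proposition}

\begin{proof}
For a finite set $X$ we have
\[
F(X)=\sum_{S\subset X}\ \sum_{T\subset X\setminus S}(-1)^{|T|}F(S),
\]
since the inner sum vanishes unless $S=X$. Take $X=\Pi\cap B$. By \eqref{dpp}, the sum of the terms with $|S|=n$ and $|T|=m$ has expectation
\[
\frac{(-1)^m}{n!\,m!}\int_{B^n}\int_{B^m}F(\{x_1,\dots,x_n\})\,G(K_\bx,K_\by)\,d\by\,d\bx .
\]
The sum of their moduli has expectation at most $\|F\|_\infty\tau^{n+m}/(n!\,m!)$. We may therefore sum over $m$ and $n$, which gives \eqref{law}.

Inserting \eqref{defJ} into the right side of \eqref{mass} gives a double series dominated by $\|f\|^2\tau^{n+m}/(n!\,m!)$. Grouping the terms with $n+m=k$, we obtain
\[
\sum_{k\ge0}\Big(\sum_{n+m=k}\frac{(-1)^m}{n!\,m!}\Big)\int_{B^k}G(f,K_\bz)\,d\bz .
\]
The bracket is $0$ for $k\ge1$, and the term $k=0$ is $G(f)=\|f\|^2$.
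\end{proof}

The second fact expresses $J$ as a squared volume. For $h\in\cH$, write $\wt h=1_{E\setminus B}\,h\in L^2(\mu)$.

\begin{proposition}\label{volume}
Let $V$ be the orthogonal complement in $\cH$ of the entries of $\bu$, and let $e_1,e_2,\dots$ be any orthonormal basis of $V$. Then
\[
J(\bu)=G(\bu)\lim_{N\to\infty}G(\wt e_1,\dots,\wt e_N).
\]
If $\dim V<\infty$, the limit means the value at $N=\dim V$. In particular, $J\ge0$.
\end{proposition}

\begin{proof}
Let $Q$ and $Q_N$ be the projections onto $V$ and onto the span of $e_1,\dots,e_N$. Let $M$ be the $N\times N$ matrix with entries $\int_B e_k\overline{e_l}\,d\mu$, so that $I-M$ is the Gram matrix of $\wt e_1,\dots,\wt e_N$. For $S\subset\{1,\dots,N\}$, let $M_S$ be the corresponding principal submatrix.

The coordinates of $Q_NK_y$ are $\ip{K_y}{e_k}=\overline{e_k(y)}$, so the Cauchy--Binet formula gives
\[
G(Q_NK_{y_1},\dots,Q_NK_{y_m})=\sum_{|S|=m}\big|\det(e_k(y_i))_{k\in S,\,i\le m}\big|^2 .
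\]
Expanding the determinant and its conjugate shows that the term indexed by $S$ has integral $m!\det M_S$ over $B^m$ (Andr\'eief's identity). Hence
\begin{multline*}
\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{B^m}G(Q_NK_{y_1},\dots,Q_NK_{y_m})\,d\by\\
=\sum_S(-1)^{|S|}\det M_S=\det(I-M)=G(\wt e_1,\dots,\wt e_N).
\end{multline*}
As $N\to\infty$, the integrands converge pointwise to $G(QK_{y_1},\dots,QK_{y_m})$. They are bounded by $\prod_iK(y_i,y_i)$, whose integral is $\tau^m$, so dominated convergence applies to the whole series. By \eqref{gram}, the limiting series multiplied by $G(\bu)$ is $J(\bu)$.
\end{proof}

The third fact is the key inequality. It uses the freedom to choose the basis in Proposition \ref{volume}.

\begin{proposition}\label{key}
If $f,h\in\cH$ and $h$ is orthogonal to the entries of $\bu$, then
\[
|\ip{h}{f}|^2\,J(\bu)\le\|\wt h\|^2\,J(\bu,f).
\]
\end{proposition}

\begin{proof}
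Let $V$ and $Q$ be as above. Since $h\in V$, we have $\ip{h}{f}=\ip{h}{Qf}$. As $J\ge0$, we may assume that $Qf\ne0$. Choose an orthonormal basis of $V$ such that $e_1=Qf/\|Qf\|$ and $h=ae_1+be_2$ for some scalars $a,b$. (If $\dim V=1$, omit the second term.) Then $|\ip{h}{f}|=|a|\,\|Qf\|$, and $e_2,e_3,\dots$ is an orthonormal basis of the orthogonal complement of $(\bu,f)$ in $\cH$.

For $N\ge\min(2,\dim V)$, the inequality in \eqref{gram} gives
\[
|a|^2\,G(\wt e_1,\wt e_2,\dots,\wt e_N)=G(\wt h,\wt e_2,\dots,\wt e_N)\le\|\wt h\|^2\,G(\wt e_2,\dots,\wt e_N).
\]
Multiply by $G(\bu)\|Qf\|^2=G(\bu,f)$ and let $N\to\infty$. By Proposition \ref{volume}, the left side tends to $|\ip{h}{f}|^2J(\bu)$ and the right side to $\|\wt h\|^2J(\bu,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\xi$ list the points of $\Pi\cap B$ in any order. Applying \eqref{law} to the indicator of the event $J(K_\xi)=0$ shows that this event has probability zero. So we may define
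\[
Z=\frac{J(K_\xi,f)}{J(K_\xi)}\ge0 .
\]
A function $h\in\cH$ vanishing on $\Pi\cap B$ is orthogonal to the entries of $K_\xi$. Thus \eqref{est} is Proposition \ref{key} with $\bu=K_\xi$.

Since $J\ge0$, formula \eqref{law} extends to all measurable $F\ge0$ by monotone convergence. Together with \eqref{mass}, it gives
\[
\E[Z]=\sum_{n\ge0}\frac1{n!}\int_{B^n}1_{\{J(K_\bx)>0\}}\,J(K_\bx,f)\,d\bx\le\|f\|^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{BLPS}

\bibitem[BLPS]{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, Uniform spanning forests, \emph{Ann. Probab.} \textbf{29} (2001), 1--65.

\bibitem[BSZ]{BSZ}
P.~Bourgade, M.~Sodin and O.~Zeitouni, The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process, arXiv:2611.12602.

\bibitem[Bu]{Bu}
A.~I.~Bufetov, The sine-process has excess one, arXiv:1912.13454.

\bibitem[BQS]{BQS}
A.~I.~Bufetov, Y.~Qiu and A.~Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture, \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 1477--1519.

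\bibitem[DKM]{DKM}
M.~Derezi\'nski, R.~Khanna and M.~W.~Mahoney, Improved guarantees and a multiple-descent curve for Column Subset Selection and the Nystr\"om method, \emph{Advances in Neural Information Processing Systems} \textbf{33} (2020).

\bibitem[GY]{GY}
H.-O.~Georgii and H.~J.~Yoo, Conditional intensity and Gibbsianness of determinantal point processes, \emph{J. Stat. Phys.} \textbf{118} (2005), 55--84.

\bibitem[Gh]{Gh}
S.~Ghosh, Determinantal processes and completeness of random exponentials: the critical case, \emph{Probab. Theory Related Fields} \textbf{163} (2015), 643--665; arXiv:1211.2435.

\bibitem[Ly03]{Ly03}
R.~Lyons, Determinantal probability measures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{98} (2003), 167--212.

\bibitem[Ly14]{Ly14}
R.~Lyons, Determinantal probability: basic properties and conjectures, \emph{Proceedings of the International Congress of Mathematicians, Seoul 2014}; arXiv:1406.2707.

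\bibitem[Ma]{Ma}
O.~Macchi, The coincidence approach to stochastic point processes, \emph{Adv. in Appl. Probab.} \textbf{7} (1975), 83--122.

\bibitem[ST]{ST}
T.~Shirai and Y.~Takahashi, Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes, \emph{J. Funct. Anal.} \textbf{205} (2003), 414--463.

\bibitem[So]{So}
A.~Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys} \textbf{55} (2000), 923--975.

\end{thebibliography}

\end{document}
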